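\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
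\DeclareMathOperator{\dist}{dist}

\title{Blow-up of the wave equation with quadratic gradient nonlinearity:\\ stability in all dimensions and the sharp Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoul, Liu and Masmoudi found logarithmic blow-up solutions of $u_{tt}-u_{xx}=(u_x)^2$, with amplitude $\alpha>0$, and proved that they are stable in a backward light cone under sufficiently regular perturbations. We study these solutions for $u_{tt}-\Delta u=|\nabla u|^2$ in any dimension $d$, without symmetry. We show that they are stable in $H^s\times H^{s-1}$ if and only if $s>\frac d2+1+\sqrt{1+\alpha}$. In the stable range the perturbed solution blows up on a spacelike $C^1$ hypersurface, which is smooth for smooth data. For regular perturbations the convergence rate is $(T-t)|\log(T-t)|$, and this rate is optimal. In one dimension we also show that these profiles arise from small compactly supported data.

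The linear analysis uses a weighted energy inequality and the translations along the blow-up hyperplane. It needs no resolvent estimates and applies to every quadratic derivative nonlinearity with constant coefficients. The instability comes from ancient solutions whose frequencies are concentrated near one direction.
\end{abstract}

\section{Introduction}

This paper concerns the wave equation
\begin{equation}\label{eq:nlw}
\Box u:=u_{tt}-\Delta u=|\nabla u|^2,
\end{equation}
where $u=u(t,x)$ is real-valued, $x\in\R^d$, $d\ge1$, and $\nabla$ is the spatial gradient. It is a model for instabilities in cosmological effective field theories \cite{EHZ}.

Much of the literature on Eq.~\eqref{eq:nlw} estimates the lifespan of small solutions; see \cite{STT,STW}. The blow-up dynamics were first described by Ghoul, Liu and Masmoudi \cite{GLM}, who found explicit blow-up solutions for $d=1$ and proved their asymptotic stability. For $d\ge2$, del Pino, Gough and Musso \cite{dPGM} obtained radial solutions with the same profile that are stable under radial perturbations. We remove the restrictions on dimension and symmetry, and determine exactly how much Sobolev regularity stability requires.

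\subsection{Main results}

For $b\in\R^d$ with $0<|b|<1$, Eq.~\eqref{eq:nlw} has the solutions
\begin{equation}\label{eq:family}
u_{b,\kappa,T,x_0}(t,x)=-\alpha(b)\log\big(T-t+b\cdot(x-x_0)\big)+\kappa,\qquad \alpha(b)=|b|^{-2}-1,
\end{equation}
which are smooth in the cone
\[
\Gamma(T,x_0)=\{(t,x):0\le t<T,\ |x-x_0|\le T-t\}.
\]
For $d=1$ and $b=\pm(1+\alpha)^{-1/2}$ they are, up to constants, the generalized self-similar solutions $u_{\alpha,\infty,\kappa,T,x_0}$ and $u_{\alpha,0,\kappa,T,x_0}$ of \cite{GLM}. We set
\[
s_c(b)=\frac d2+1+\sqrt{1+\alpha(b)}.
\]

Let $B$ be the unit ball, $\cH^s(\Omega)=H^s(\Omega)\times H^{s-1}(\Omega)$ and $\cH^s=\cH^s(B)$. We measure a function $\eta$ on $\Gamma(T,x_0)$ through its rescaled Cauchy data
\[
\eta[\tau;T,x_0](y)=\big(\eta(T-\tau,x_0+\tau y),\ \tau\,\partial_t\eta(T-\tau,x_0+\tau y)\big),\qquad y\in B .
\]
A \emph{solution} is a $C^1$ function satisfying the equation in the sense of distributions. It is an \emph{$H^s$ solution} in $\Gamma(T,x_0)$ if $\tau\mapsto u[\tau;T,x_0]$ is continuous from $(0,T]$ to $\cH^s$.

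For the next two theorems, fix an affine function $T_0$ on $\R^d$ with gradient $b_0$, $0<|b_0|<1$, and a constant $\kappa_0$. Put $u_0=-\alpha(b_0)\log(T_0(x)-t)+\kappa_0$ and prescribe
\begin{equation}\label{eq:data}
u(0,\cdot)=u_0(0,\cdot)+f,\qquad \partial_tu(0,\cdot)=\partial_tu_0(0,\cdot)+g\qquad\text{on }\{T_0>0\}.
\end{equation}

\begin{thm}[Stability above the threshold]\label{thm:main}
Let $d\ge1$, $s>s_c(b_0)$ and $0<\delta\le\frac14$. Let $\Omega\subset\R^d$ be bounded and open, with $\inf_\Omega T_0>0$. There are $\epsilon_0,C>0$ such that, whenever $\epsilon:=\|(f,g)\|_{\cH^s(\R^d)}\le\epsilon_0$, there are $T\in C^1(\Omega)$ and $\kappa\in C(\Omega)$ with
\[
|T-T_0|+|\nabla T-b_0|+|\kappa-\kappa_0|\le C\epsilon
\]
and the following properties.
\begin{enumerate}[1)]
\item For each $x\in\Omega$, the problem \eqref{eq:nlw}, \eqref{eq:data} has a unique $H^s$ solution in $\Gamma(T(x),x)$. These solutions agree on overlaps. With $b=\nabla T(x)$,
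\begin{equation}\label{eq:main}
\big\|(u-u_{b,\kappa(x),T(x),x})[\tau;T(x),x]\big\|_{\cH^s}\le C\epsilon\,\omega(\tau),\qquad 0<\tau\le T(x),
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega(\tau)=\begin{cases}
\tau^{s-s_c(b)}, & s<s_c(b_0)+1,\\
\tau^{1-\delta}, & s=s_c(b_0)+1,\\
\tau(1+|\log\tau|), & s>s_c(b_0)+1.
\end{cases}
\end{equation}
\item $T$, $\nabla T$ and $\kappa$ depend continuously on $(x,f,g)$. If also $(f,g)\in\cH^{s+j}(\R^d)$ for some $j\in\mathbb N$, with no smallness in that space, then $T\in C^{j+1}(\Omega)$ and $\kappa\in C^j(\Omega)$.
\item If $s>s_c(b_0)+1$ and $x\in\Omega$, there are arbitrarily small $f,g\in C_c^\infty$ for which the left side of \eqref{eq:main} is not $o(\tau|\log\tau|)$.
\end{enumerate}
\end{thm}

\begin{remark}[Comparison with the one-dimensional theorem]
The stability theorem of \cite{GLM} is the estimate \eqref{eq:main} in one cone, for $d=1$, integers $s\ge\lceil\sqrt{1+\alpha(b_0)}\rceil+4$, and $\omega(\tau)=\tau^{1-\delta}$. For $d=1$, Theorem \ref{thm:main} needs only $s>\sqrt{1+\alpha(b_0)}+\frac32$. In the range of \cite{GLM} it replaces $\tau^{1-\delta}$ by the optimal rate. It also ties the amplitude to the slope of the blow-up hypersurface:
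\[
u(t,x)=-\big(|\nabla T(x)|^{-2}-1\big)\log(T(x)-t)+\kappa(x)+O\big(\epsilon\,\omega(T(x)-t)\big).
\]
\end{remark}

For every member of the family \eqref{eq:family}, the ratio $\nabla u/\partial_tu$ is the constant $-b$. By \eqref{eq:main}, the perturbed solution satisfies $\nabla u/\partial_tu=-b_0+O(\epsilon)$ throughout $\Gamma(T(x),x)$. The second result shows that even this fails for $s\le s_c(b_0)$.

\begin{thm}[Instability at and below the threshold]\label{thm:inst}
Let $d\ge1$ and $T_0(x_0)>0$. There are $\epsilon_*>0$, functions $f_n,g_n\in C_c^\infty(\R^d)$ and times $0<t_n<T_n$ such that
\[
\|(f_n,g_n)\|_{\cH^{s_c(b_0)}(\R^d)}\to0,
\]
the corresponding solution $u_n$ of \eqref{eq:nlw}, \eqref{eq:data} is smooth with $\partial_tu_n>0$ in $\overline{\Gamma(T_n,x_0)}$, and
\[
\sup_{x,x'\in B_{T_n-t_n}(x_0)}\Big|\frac{\nabla u_n}{\partial_tu_n}(t_n,x)-\frac{\nabla u_n}{\partial_tu_n}(t_n,x')\Big|\ge\epsilon_* .
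\]
\end{thm}

\begin{remark}[Nature of the instability]
The solution $u_n$ moves away from the whole family \eqref{eq:family} before it blows up above $x_0$, so no choice of parameters restores stability. This is not an effect of ill-posedness: the equation is locally well posed for $s>\frac d2+1$. Since $s_c(b)\to\infty$ as $b\to0$, no single Sobolev space makes all the solutions \eqref{eq:family} stable.
\end{remark}

Stability passes to every solution that converges to one of these profiles.

\begin{defn}
Let $u$ be an $H^s$ solution in $\Gamma(T,x_0)$. We call $(T,x_0)$ an \emph{$s$-regular blow-up point of slope $b$} if $s>s_c(b)$ and, for some $\kappa$, $(u-u_{b,\kappa,T,x_0})[\tau;T,x_0]\to0$ in $\cH^s$ as $\tau\to0$.
\end{defn}

\begin{cor}[Stability of regular points]\label{cor:open}
Let $R>T_*$, and suppose that the data $\mathbf u_*\in\cH^s(B_R(x_*))$ produce an $s$-regular blow-up point $(T_*,x_*)$. Then for all data $\mathbf u$ near $\mathbf u_*$ and all $x$ near $x_*$, the solution has an $s$-regular blow-up point $(T(x),x)$ of slope $\nabla T(x)$. Here $T$ and $\nabla T$ are continuous in $(x,\mathbf u)$, and $T$ is smooth in $x$ if $\mathbf u$ is smooth.
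\end{cor}

\begin{remark}[Blow-up on a sphere]
The radial solutions in \cite[Theorem 1.1]{dPGM} converge to the one-dimensional profile in rescaled $H^{k+1}\times H^k$ norms, where $k$ may be taken arbitrarily large. If $k+1>s_c$, each point of their blow-up sphere is $(k+1)$-regular. Hence this blow-up persists under non-radial perturbations.
\end{remark}

The last result shows that the profiles also attract data which are far from them.

\begin{thm}[Blow-up from small data]\label{thm:small}
Let $d=1$, $f,g\in C_c^\infty(\R)$ and $F=g+f'$. Suppose that $F'(\xi_0)>0$ and $F(\xi)<F(\xi_0)$ for all $\xi<\xi_0$. For all small $\epsilon>0$, the solution of Eq.~\eqref{eq:nlw} with $(u,u_t)|_{t=0}=(\epsilon f,\epsilon g)$ has a $3$-regular blow-up point $(T_\epsilon,x_\epsilon)$ of slope $b_\epsilon<0$. As $\epsilon\to0$,
\[
\epsilon T_\epsilon\to\frac4{F(\xi_0)},\qquad T_\epsilon+x_\epsilon\to\xi_0,\qquad \frac{\alpha(b_\epsilon)}{\epsilon}\to\frac{F(\xi_0)^2}{2F'(\xi_0)} .
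\]
\end{thm}

\begin{remark}[Admissible data]
If $\max F>0$, one can take for $\xi_0$ the first point at which $F$ attains a given regular value in $(0,\max F)$. Using also $x\mapsto-x$, the theorem therefore applies unless $g\le-|f'|$ everywhere. By Corollary \ref{cor:open}, the blow-up curve then contains a smooth arc of regular points. This supports the expectation in \cite{GLM} that the profiles are generic.
\end{remark}

\begin{remark}[What is not covered]
A regular point has nonzero slope, so it is not a minimum of the blow-up time. Our results therefore do not describe the first singularity of localized data. We also do not treat the profiles with $0<\beta<\infty$ in \cite{GLM}.
\end{remark}

\subsection{Related work}

For power nonlinearities in one dimension, Merle and Zaag determined the profile at non-characteristic points and proved that the blow-up curve is $C^1$ there \cite{MZ07,MZ08}. Nouaili \cite{Nou} improved this to $C^{1,\mu}$. Stability in a light cone without symmetry was proved by spectral methods in \cite{DS,Ost}. Stability and higher regularity of the blow-up hypersurface, for very regular data, are due to Kichenassamy \cite{Kic} for the exponential nonlinearity and to Kadar and Li \cite{KL} for general powers.

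For derivative nonlinearities, Speck \cite{Spe} proved stable ODE blow-up for quasilinear variants of $\Box u=u_t^2$. The method of \cite{GLM} was applied in one dimension to $\Box u=u_t^2$ by Gough \cite{Gou}, and to this equation and the null form by Liu and Raees \cite{LR}. Theorem \ref{thm:general} below extends these one-dimensional stability results to all dimensions and to lower regularity.

The closest earlier results are \cite{GLM} and \cite{dPGM}. We know of no earlier result for Eq.~\eqref{eq:nlw} on non-radial stability, on instability at low regularity, or on the profile of small solutions.

\subsection{Outline of the proof}

There are three main difficulties.
\begin{enumerate}
\item \textbf{The linearization contains a singular first-order term.} As in \cite{GLM}, we use the Lorentz boost that makes the profile spatially constant. There it serves to solve the eigenvalue problem. We apply it to the evolution, which then commutes with spatial translations. Every tangential derivative obeys the same weighted energy inequality, so each one gains a power of $T-t$ after rescaling. Gains of this type are also used in \cite{Ost,KL}, and for $d=1$ our exponent agrees with the top-order dissipation estimate of \cite{GLM}. The solutions on which the commuted energy vanishes are explicit, and this takes the place of a spectral analysis.
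\item \textbf{The parameters vary with the blow-up point.} We carry out the Lyapunov--Perron argument with the implicit function theorem on a space of sequences, following Irwin \cite{Irw}. The slope is then a smooth function of the rescaled data. Comparing neighbouring cones, as in \cite{MZ08,Nou}, identifies the slope with $\nabla T$. This gives a differential equation for $T$, and higher regularity follows in the spirit of Angenent's parameter trick \cite{Ang}.
\item \textbf{At $s=s_c$ the linear flow does not grow exponentially away from the symmetry modes.} We first increase $\alpha$ slightly, which raises the threshold. We then construct an ancient solution that leaves the new profile. Working in a Wiener algebra keeps the size of the departure fixed as the change in $\alpha$ tends to zero.
\end{enumerate}
For Theorem \ref{thm:small} we pass to the slow variable of the asymptotic equation of John and H\"ormander \cite[Chapter 6]{Hor}. The limit is an explicitly solvable wave equation with a different quadratic nonlinearity. For this reason we prove stability under perturbations of the nonlinearity as well.

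\subsection{Structure of the paper}

Section \ref{sec:2} introduces the general equation and its linearization. Section \ref{sec:3} describes the explicit modes, and Section \ref{sec:4} proves linear decay. Theorem \ref{thm:main} and Corollary \ref{cor:open} are proved in Section \ref{sec:5}, Theorem \ref{thm:inst} in Section \ref{sec:6}, and Theorem \ref{thm:small} in Section \ref{sec:7}. The local theory is in Appendix \ref{app}.

\subsection{Notation}

We write $\partial=(\partial_t,\nabla)$, $B_R(x_0)$ for the open ball, and $B_R=B_R(0)$. The space $H^s(\Omega)$ consists of restrictions of $H^s(\R^d)$ functions, with the quotient norm. Our $\cH^{k+1}$ is the space called $\cH^k$ in \cite{GLM}. Pairs of functions and operators on them are set in boldface, and $\mathbf 1=(1,0)$. We abbreviate $\eta[\tau]=\eta[\tau;0,0]$. As usual, $A\lesssim A'$ means $A\le CA'$, and $\simeq$ means that this holds in both directions.

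\section{Planar blow-up solutions and their rest frame}\label{sec:2}

\subsection{General quadratic nonlinearities}

Let $Q$ be a real symmetric bilinear form on $\R^{1+d}$, and consider
\begin{equation}\label{eq:Q}
\Box u=Q(\partial u,\partial u).
\end{equation}
This equation is invariant under translations, under $(t,x)\mapsto(\lambda t,\lambda x)$, and under adding constants to $u$. Put $\nu=(1,-b)$. We call $p=(Q,b)$ \emph{admissible} if $|b|<1$ and $Q(\nu,\nu)\ne0$. In that case
\[
u_p=-\alpha\log(b\cdot x-t),\qquad \alpha=\alpha(p)=\frac{1-|b|^2}{Q(\nu,\nu)},
\]
solves Eq.~\eqref{eq:Q}, since $\partial u_p=\alpha\nu/(b\cdot x-t)$. With $\gamma=(1-|b|^2)^{-1/2}$, introduce the Lorentz coordinates
\[
r=\gamma(b\cdot x-t),\qquad z=x+\frac{\gamma^2}{1+\gamma}(b\cdot x)b-\gamma tb .
\]
Then $\Box=\partial_r^2-\Delta_z$, $dr\,dz=dt\,dx$ and $t=\gamma(b\cdot z-r)$. Define $c\in\R^d$, $a$ and $s_c$ by
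\begin{equation}\label{eq:c}
c_j=\alpha\,Q(\partial r,\partial z_j),\qquad a=|c|,\qquad s_c(p)=\frac d2+1+a .
\end{equation}
For Eq.~\eqref{eq:nlw} we find $c=\alpha\gamma^2b=b/|b|^2$. Thus $a=\sqrt{1+\alpha}$, in agreement with the introduction.

\begin{thm}\label{thm:general}
Let $p_0=(Q_0,b_0)$ be admissible. Parts 1) and 2) of Theorem \ref{thm:main}, and Corollary \ref{cor:open}, hold for Eq.~\eqref{eq:Q} with these definitions of $\alpha$ and $s_c$. Moreover, $Q$ may vary near $Q_0$ together with the data. In that case $\epsilon=\|(f,g)\|_{\cH^s(\R^d)}+|Q-Q_0|$, the quantities $\alpha(b),s_c(b)$ mean $\alpha(Q,b),s_c(Q,b)$, and the continuity statements include $Q$.
\end{thm}

For $\Box u=u_t^2$ we have $c=b$. In particular, its ODE solution $-\log(T-t)$ is stable in every dimension for all $s>\frac d2+1$.

\subsection{The equation for the perturbation}

We work in the cone $\cC=\{-1\le t<0,\ |x|\le-t\}$, where $r\simeq|t|$. Since $\partial u_p=-\alpha\,\partial r/r$ and $\alpha Q(\partial r,\partial r)=1$, the function $u_p+\eta$ solves Eq.~\eqref{eq:Q} if and only if
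\begin{equation}\label{eq:eta}
\eta_{rr}-\Delta_z\eta+\frac2r\big(\eta_r+c\cdot\nabla_z\eta\big)=Q(\partial\eta,\partial\eta).
\end{equation}
For $w=r\eta$ this reads
\begin{equation}\label{eq:w}
\cL w:=w_{rr}-\Delta_zw+\frac2r\,c\cdot\nabla_zw=r\,Q(\partial\eta,\partial\eta).
\end{equation}
Note that $\cL$ commutes with $\nabla_z$.

Let $\bS=\bS_p$ be the map $\eta[1]\mapsto\eta[e^{-1}]$ for the linearized equation $\cL(r\eta)=0$. It is bounded on $\cH^s$ for every $s\ge1$, by Lemma \ref{lem:local}. Scale invariance gives $\bS^n\eta[1]=\eta[e^{-n}]$.

In Sections \ref{sec:3}--\ref{sec:5}, $p$ ranges over a small neighbourhood of a fixed admissible $p_0$, and implicit constants are uniform in $p$.

\section{Modes of the linearized equation}\label{sec:3}

\subsection{Polynomial modes}

For an integer $k\ge0$, let $E_k$ be the space of solutions of $\cL w=0$ in $\{r>0\}$ such that $\partial_z^\beta w$ is constant for all $|\beta|=k$. Thus $w=\sum_{|\beta|\le k}\phi_\beta(r)z^\beta/\beta!$, where $\phi_\beta$ is constant for $|\beta|=k$ and
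\begin{equation}\label{eq:ode}
\phi_\beta''=\sum_{j=1}^d\Big(\phi_{\beta+2e_j}-\frac{2c_j}{r}\phi_{\beta+e_j}\Big),\qquad \phi_\beta=0\ \text{ for }|\beta|>k .
\end{equation}
Clearly $E_k\subset E_{k+1}$. Let $\bE_k=\bE_k(p)=\{(w/r)[1]:w\in E_k\}$.

\begin{lem}\label{lem:modes}
The space $\bE_k$ has a finite basis that depends continuously on $p$ in $C^\infty(\overline B)^2$, and $\bS$ maps $\bE_k$ bijectively onto itself. In any of the norms $\cH^s$ and for $n\ge0$,
\begin{align}
\dist(\bS^n\be,\bE_1)&\lesssim(1+n)e^{-n}\|\be\|,&&\be\in\bE_k,\label{eq:modes1}\\
\|\bS^{-n}\be\|&\lesssim(1+n)\|\be\|,&&\be\in\bE_1.\label{eq:modes2}
\end{align}
\end{lem}

\begin{proof}
The system \eqref{eq:ode} is triangular. Its solutions are parametrized by the constants $\phi_\beta$ for $|\beta|=k$ and the values $\phi_\beta(1),\phi'_\beta(1)$ for $|\beta|<k$. By downward induction on $|\beta|$, the function $\phi_\beta$ is a combination of $1$ and of $r^i$, $r^i\log r$ with $1\le i\le k-|\beta|$. The coefficients are linear in these parameters and polynomial in $c$.

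If $(w/r)[1]=0$, then $w$ vanishes in $\cC$ by uniqueness, and hence everywhere by analyticity. So $w\mapsto(w/r)[1]$ is injective, and the parameters provide the basis.

We can now write
\[
w=\sum_{j=0}^kw_j,\qquad w_j=P_j+R_j\log r,
\]
where $P_j,R_j$ are homogeneous polynomials of degree $j$ in $(r,z)$ and $r$ divides $R_j$. Their coefficients are bounded by $C\|(w/r)[1]\|$. Since $\cL$ lowers the degree by two, $\cL w_j=0$ for each $j$, and so $w_j\in E_j$. Replacing $\eta=w/r$ by $\eta(\tau\,\cdot)$ replaces $w_j$ by
\begin{equation}\label{eq:scale}
\tau^{j-1}(w_j+R_j\log\tau)\in E_j .
\end{equation}
These maps form a group acting on $E_k$. Taking $\tau=e^{-n}$ gives \eqref{eq:modes1}, and taking $\tau=e^n$ with $k=1$ gives \eqref{eq:modes2}.
\end{proof}

\subsection{Modes generated by the parameters}

Put $\bU_p=u_p[1]$ and $\mathbf t_p=(b\cdot x-t)^{-1}[1]$. The second pair is the mode of time translation.

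\begin{lem}\label{lem:basis}
The pairs $\mathbf t_p,\mathbf 1,\partial_{b_1}\bU_p,\dots,\partial_{b_d}\bU_p$ form a basis of $\bE_1$.
\end{lem}

\begin{proof}
They are the data of derivatives of families of solutions, so they generate solutions of the linearized equation. The corresponding functions $w$ are
\[
\gamma,\qquad r,\qquad -(\partial_{b_j}\alpha)\,r\log(r/\gamma)-\alpha\gamma x_j .
\]
These lie in $E_1$, because $x$ is linear in $(r,z)$. They are independent, because $\alpha\ne0$ and the matrix $\nabla_zx$ is invertible. Finally, $\dim E_1=d+2$.
\end{proof}

\section{Decay of the linearized flow}\label{sec:4}

\subsection{A weighted energy inequality}

\begin{lem}\label{lem:energy}
Every smooth solution of $\cL v=0$ in $\cC$ satisfies
\[
\tau^a\|\partial v(-\tau,\cdot)\|_{L^2(B_\tau)}\lesssim\|\partial v(-1,\cdot)\|_{L^2(B)},\qquad0<\tau\le1 .
\]
\end{lem}

\begin{proof}
Let $\mathcal E=\frac12(v_r^2+|\nabla_zv|^2)$ and $J=r^{2a}(-\mathcal E\,\partial_r+v_r\nabla_zv\cdot\nabla_z)$. Since $|v_r||\nabla_zv|\le\mathcal E$, the vector field $J$ is causal and future directed, and
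\[
\operatorname{div}J=-2r^{2a-1}\big(a\mathcal E-v_r\,c\cdot\nabla_zv\big)\le0 .
\]
Integrate over $\cC\cap\{t\le-\tau\}$. The outward flux through the null boundary is nonnegative. The flux density through a slice of constant $t$ is
\[
J(t)=\gamma r^{2a}\big(\mathcal E+v_r\,b\cdot\nabla_zv\big)\simeq|t|^{2a}|\partial v|^2,
\]
because $|b|<1$. The claim follows.
\end{proof}

Let $\eta=w/r$ solve the linearized equation with $\eta[1]=\bq$. For $k\ge0$ put
\[
\bA_k\bq=\big(\partial\partial_z^\beta w|_{t=-1}\big)_{|\beta|=k}.
\]
Eliminating higher time derivatives by the equation, we see that $\bA_k$ is a differential operator in $\bq$. It is bounded from $\cH^{k+1}$ to $L^2(B)$ and is norm continuous in $p$.

The function $w$ attached to $\eta(\tau\,\cdot)$ is $\tau^{-1}w(\tau\,\cdot)$. Therefore
\[
\|\bA_k\eta[\tau]\|_{L^2}^2=\tau^{2k-d}\sum_{|\beta|=k}\|\partial\partial_z^\beta w(-\tau,\cdot)\|^2_{L^2(B_\tau)} .
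\]
Applying Lemma \ref{lem:energy} to $v=\partial_z^\beta w$, we obtain
\begin{equation}\label{eq:Ak}
\|\bA_k\eta[\tau]\|_{L^2}\lesssim\tau^{k+1-s_c(p)}\|\bA_k\eta[1]\|_{L^2},\qquad 0<\tau\le1 .
\end{equation}
This holds first for smooth data, and by density for all data in $\cH^{k+1}$.

\begin{lem}[Coercivity]\label{lem:coer}
For $k\ge0$ and $\bq\in\cH^{k+1}$, we have $\dist_{\cH^{k+1}}(\bq,\bE_k)\lesssim\|\bA_k\bq\|_{L^2}$.
\end{lem}

\begin{proof}
Suppose that $\bA_k\bq=0$. By \eqref{eq:Ak}, $\partial_z^\beta w$ is constant in $\cC$ for all $|\beta|=k$. Since $\cC$ is convex, $w$ is a polynomial in $z$ there. Its coefficients solve \eqref{eq:ode} on an interval, and so extend to $r>0$. Hence $\ker\bA_k=\bE_k$.

The relation $w_{rr}=\Delta_zw-\frac2rc\cdot\nabla_zw$ expresses every derivative of $w$ of order $k+1$ through the $\partial\partial_z^\beta w$, $|\beta|=k$, and derivatives of order at most $k$. Thus
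\[
\|\bq\|_{\cH^{k+1}}\lesssim\|\bA_k\bq\|_{L^2}+\|\bq\|_{\cH^k},
\]
where for $k=0$ the last term means the $L^2$ norm of the first component.

Let $Y$ be the orthogonal complement of $\bE_k(p_0)$ in $\cH^{k+1}$. For $p=p_0$, the operator $\bA_k$ is bounded below on $Y$. Otherwise Rellich's theorem and the last estimate would give a unit vector in $Y\cap\ker\bA_k$. By continuity, the lower bound persists for $p$ near $p_0$. Then $Y\cap\bE_k(p)=\{0\}$, and $\cH^{k+1}=Y\oplus\bE_k(p)$ because $\dim\bE_k$ is constant. Decomposing $\bq$ accordingly proves the lemma.
\end{proof}

\subsection{Decay modulo the parameter modes}

Fix $s>s_c(p_0)$ and write $\|\cdot\|$ for the norm of $\cH^s$. Let $\theta(p)=s-s_c(p)$ and $\omega_n=\omega(e^{-n})$, with $\omega$ as in \eqref{eq:omega}. Put
\[
\mu=\tfrac23\min\{\theta(p_0),1\}.
\]
Then $\omega_n$ equals $e^{-\lambda n}$ or $(1+n)e^{-\lambda n}$, where $\lambda$ stays in a compact subset of $(\mu,2\mu)$.

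\begin{prop}\label{prop:decay}
For $\bq\in\cH^s$ and $n\ge0$, we have $\dist(\bS^n\bq,\bE_1)\lesssim\omega_n\|\bq\|$.
\end{prop}

\begin{proof}
Let $k=\lfloor s\rfloor\ge1$, and let $\Pi$ be the $L^2\times L^2$-orthogonal projection onto $\bE_k$. By Lemma \ref{lem:modes}, it is bounded on $\cH^k$ and $\cH^{k+1}$. Since $\bE_{k-1}\subset\bE_k$, Lemma \ref{lem:coer} and \eqref{eq:Ak} give
\[
\|(I-\Pi)\bS^n\bq\|_{\cH^j}\lesssim\|\bA_{j-1}\bS^n\bq\|_{L^2}\lesssim e^{-(j-s_c(p))n}\|\bq\|_{\cH^j},\qquad j=k,\,k+1 .
\]
By interpolation, $\by_n=(I-\Pi)\bS^n\bq$ satisfies $\|\by_n\|\lesssim e^{-\theta(p) n}\|\bq\|$. The invariance of $\bE_k$ gives $\Pi\bS^{n+1}\bq=\bS\Pi\bS^n\bq+\Pi\bS\by_n$, and hence
\[
\bS^n\bq=\by_n+\bS^n\Pi\bq+\sum_{j<n}\bS^{n-1-j}\Pi\bS\by_j .
\]
Now \eqref{eq:modes1} yields
\[
\dist(\bS^n\bq,\bE_1)\lesssim\sum_{j=0}^n(1+j)e^{-j}e^{-\theta(p)(n-j)}\|\bq\|.
\]
For $p$ near $p_0$, the sum is $O(\omega_n)$ in each of the three cases of \eqref{eq:omega}.
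\end{proof}

Let $\cX$ be the space of sequences $(\bq_n)_{n\ge0}$ in $\cH^s$ with finite norm $\sup_ne^{\mu n}\|\bq_n\|$.

\begin{cor}\label{cor:inhom}
For $\bff\in\cH^s$ and $(\bg_n)\in\cX$, there is a unique $(\bq_n)\in\cX$ such that
\[
\bq_{n+1}=\bS\bq_n+\bg_n,\qquad\bq_0-\bff\in\bE_1 .
\]
It satisfies $\|(\bq_n)\|_\cX\lesssim\|\bff\|+\|(\bg_n)\|_\cX$, and
\begin{equation}\label{eq:sharp}
\|\bq_n\|\lesssim\omega_n\Big(\|\bff\|+\sup_je^{2\mu j}\|\bg_j\|\Big).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:modes2}, no nonzero orbit in $\bE_1$ belongs to $\cX$. This gives uniqueness.

For existence, let $\by_n$ be the component of $\bS^n\bff+\sum_{j<n}\bS^{n-1-j}\bg_j$ orthogonal to $\bE_1$ in $\cH^s$. Then $\be_n:=\by_{n+1}-\bS\by_n-\bg_n$ lies in $\bE_1$. By Proposition \ref{prop:decay},
\[
\|\by_n\|+\|\be_n\|\lesssim m_n:=\omega_n\|\bff\|+\sum_{j\le n}\omega_{n-j}\|\bg_j\| .
\]
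Set $\bq_n=\by_n+\sum_{j\ge n}\bS^{n-1-j}\be_j$. This sequence solves the problem, and \eqref{eq:modes2} gives $\|\bq_n\|\lesssim\sum_{j\ge n}(1+j-n)m_j$. The first bound follows from $\lambda>\mu$, and the second from $\lambda<2\mu$.
\end{proof}

\section{Nonlinear stability}\label{sec:5}

Let $\Phi(p,\cdot)$ be the map $\eta[1]\mapsto\eta[e^{-1}]$ for the nonlinear equation \eqref{eq:eta}. By Lemma \ref{lem:local}, $\Phi$ extends to a bounded holomorphic map near $(p_0,0)$, and
\begin{equation}\label{eq:quad}
\|\Phi(p,\bq)-\bS_p\bq\|\lesssim\|\bq\|^2 .
\end{equation}

\subsection{Decaying solutions with corrected data}

\begin{prop}\label{prop:LP}
Near $(p_0,0)$ there is a smooth map
\[
(p,\bff)\mapsto\big(\bC(p,\bff),(\bq_n)\big)\in\bE_1(p_0)\times\cX
\]
such that
\[
\bq_0=\bff-\bC(p,\bff),\qquad\bq_{n+1}=\Phi(p,\bq_n),\qquad\|\bq_n\|\lesssim\omega_n\|\bff\| .
\]
Moreover, $\bC(p,\be)=\be$ for all small $\be\in\bE_1(p_0)$.
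\end{prop}

\begin{proof}
Consider the map
\[
(p,\bff,\bC,(\bq_n))\mapsto\Big(\bq_0-\bff+\bC,\ \big(\bq_{n+1}-\Phi(p,\bq_n)\big)_{n\ge0}\Big)\in\cH^s\times\cX .
\]
Since $\|\Phi(p,\bq)\|\lesssim\|\bq\|$, it is bounded on a complex neighbourhood of $(p_0,0,0,0)$. Its components are holomorphic, so it is holomorphic. By Corollary \ref{cor:inhom}, its derivative in $(\bC,(\bq_n))$ at that point is invertible. The implicit function theorem gives the smooth map.

If $\bff=\be\in\bE_1(p_0)$, then $\bC=\be$, $\bq_n=0$ is a zero, and so it is the locally unique one. In particular the map vanishes at $\bff=0$, whence $\|(\bq_n)\|_\cX\lesssim\|\bff\|$. By \eqref{eq:quad},
\begin{equation}\label{eq:gn}
\bg_n:=\Phi(p,\bq_n)-\bS_p\bq_n=O\big(e^{-2\mu n}\|\bff\|^2\big).
\end{equation}
The decay now follows from \eqref{eq:sharp} at the parameter $p$, with $\bq_0$ in place of $\bff$.
\end{proof}

\subsection{Choice of the slope and the constant}

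\begin{prop}\label{prop:param}
There are smooth functions $\mathsf b,\mathsf k,\mathsf h$ of $(Q,\bv)$, defined for $Q$ near $Q_0$ and $\bv$ near $\bU_{p_0}$ in $\cH^s$, with the following properties.
\begin{enumerate}[1)]
\item For small $\sigma\in\R$, their values at $(Q_0,\bU_{p_0}+\sigma\mathbf t_{p_0})$ are $b_0,0,\sigma$.
\item If $\mathsf h(Q,\bv)=0$, then Eq.~\eqref{eq:Q} has an $H^s$ solution in $\cC$ with $u[1]=\bv$. With $p=(Q,\mathsf b)$,
\[
\|(u-u_p-\mathsf k)[\tau]\|\lesssim\big(\|\bv-\bU_{p_0}\|+|Q-Q_0|\big)\,\omega(\tau),\qquad0<\tau\le1 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We solve
\[
\bC\big((Q,b),\ \bv-\bU_{(Q,b)}-\kappa\mathbf 1-h\,\mathbf t_{p_0}\big)=0
\]
for $(b,\kappa,h)$ near $(b_0,0,0)$. By the last assertion of Proposition \ref{prop:LP}, the derivative at the base point is
\[
(\dot b,\dot\kappa,\dot h)\mapsto-\big(\dot b\cdot\partial_b\bU_{p_0}+\dot\kappa\mathbf 1+\dot h\,\mathbf t_{p_0}\big).
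\]
By Lemma \ref{lem:basis}, this is an isomorphism onto $\bE_1(p_0)$. The implicit function theorem gives $\mathsf b,\mathsf k,\mathsf h$, and 1) follows from local uniqueness.

If $\mathsf h=0$, Proposition \ref{prop:LP} yields a decaying orbit of $\Phi(p,\cdot)$ that starts at $\bv-\bU_p-\mathsf k\mathbf 1$. Lemma \ref{lem:local} and scaling fill in the times $e^{-n-1}\le\tau\le e^{-n}$.
\end{proof}

\subsection{The blow-up hypersurface}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove 1) and 2) in the generality of Theorem \ref{thm:general}. Write $\alpha_0=\alpha(p_0)$.

\emph{Step 1: the blow-up time.} For $x\in\Omega$ and $T$ near $T_0(x)$, let $\bv(T,x)\in\cH^s$ be the Cauchy data at $t'=-1$ of
\[
(t',y)\mapsto u(T+Tt',x+Ty)+\alpha_0\log T-\kappa_0 .
\]
It is determined by \eqref{eq:data} and is continuous in $(T,x,f,g)$. For $u=u_0$ the function above is $-\alpha_0\log(\sigma+b_0\cdot y-t')$, where $\sigma=T_0(x)/T-1$. Hence, uniformly in $x$,
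\[
\bv(T,x)=\bU_{p_0}-\alpha_0\sigma\,\mathbf t_{p_0}+O(\sigma^2+\epsilon),\qquad\mathsf h(Q,\bv(T,x))=-\alpha_0\sigma+O(\sigma^2+\epsilon).
\]
Fix a small $\sigma_0>0$ and take $\epsilon_0\ll\sigma_0$. By the intermediate value theorem, $\mathsf h$ has a zero with $|\sigma|\le\sigma_0$. Every such zero has $|\sigma|\lesssim\epsilon$. Let $T(x)$ be one of them, and put
\begin{equation}\label{eq:bk}
\begin{aligned}
b(x)&=\mathsf b\big(Q,\bv(T(x),x)\big),\\
\kappa(x)&=\kappa_0+\mathsf k\big(Q,\bv(T(x),x)\big)+\big(\alpha(Q,b(x))-\alpha_0\big)\log T(x).
\end{aligned}
\end{equation}
Proposition \ref{prop:param} gives a solution in $\Gamma(T(x),x)$ that satisfies \eqref{eq:main} with $b=b(x)$. Also $|T-T_0|+|b-b_0|+|\kappa-\kappa_0|\lesssim\epsilon$. The intersection of two such cones is a union of closed backward cones, so the solutions agree there by uniqueness.

\emph{Step 2: $\nabla T=b$.} By \eqref{eq:main} and Sobolev embedding, for $(t,x')\in\Gamma(T(x),x)$,
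\begin{equation}\label{eq:du}
\partial u(t,x')=\frac{\alpha(Q,b(x))}{T(x)-t+b(x)\cdot(x'-x)}\Big((1,-b(x))+O\big(\epsilon\,(T(x)-t)^\mu\big)\Big).
\end{equation}
Thus $|\partial u|\to\infty$ at the vertex, so the vertex of one cone cannot lie in another. It follows that the zero in Step 1 is unique, and that $|T(x)-T(x')|\le|x-x'|$. Uniqueness and compactness of $[-\sigma_0,\sigma_0]$ show that $T$ is continuous in $(x,f,g,Q)$. By \eqref{eq:bk}, so are $b$ and $\kappa$.

Let $\rho=|x-x'|$ be small. The point $(T(x)-3\rho,x)$ lies in the cones of both $x$ and $x'$, at a time distance between $2\rho$ and $4\rho$ from each vertex. We compare the two versions of \eqref{eq:du} at this point. The ratio $\nabla u/\partial_tu$ gives $|b(x)-b(x')|\lesssim\epsilon\rho^\mu$. The component $\partial_tu$ then gives
\[
T(x')-T(x)+3\rho+b(x')\cdot(x-x')=3\rho\,\big(1+O(\epsilon\rho^\mu)\big).
\]
Hence $T$ is differentiable with $\nabla T=b$. This proves 1) and the first part of 2).

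\emph{Step 3: higher regularity.} If $(f,g)\in\cH^{s+j}$, then $(T,x)\mapsto\bv(T,x)$ is $C^j$ with values in $\cH^s$. We have shown that
\[
\nabla T(x)=\mathsf b\big(Q,\bv(T(x),x)\big),
\]
and $\mathsf b$ is smooth. So $T\in C^i$ implies $T\in C^{i+1}$ for $i\le j$. Then $\kappa\in C^j$ by \eqref{eq:bk}. Near a given $x$, this uses the regularity of the data only near $\overline{B_{T(x)}(x)}$.

\emph{Step 4: the logarithm.} Consider Eq.~\eqref{eq:nlw} with $s>s_c(b_0)+1$. By the symmetries we may work in $\cC$ with $u_0=u_{p_0}$ and $c_1\ne0$. Choose an element of $E_2$ with $\phi_{2e_1}=1$ and $\phi_\beta=0$ for the other $|\beta|=2$. Let $w_2=P_2+R_2\log r$ be its part of degree two. Since $\phi_{e_1}''=-2c_1/r$, we have $R_2\ne0$. By \eqref{eq:scale}, $R_2\in E_2$, so $\mathbf r=(R_2/r)[1]\ne0$. For $\bff=\varrho\,(w_2/r)[1]$ with $\varrho>0$ small, \eqref{eq:scale} also gives
\[
\bS^n\bff=e^{-n}(\bff-\varrho n\,\mathbf r).
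\]
Let $(\bq_n)$ be given by Proposition \ref{prop:LP} at $(p_0,\bff)$. The sequence $\bq_n-\bS^n\bff$ lies in $\cX$, starts in $\bE_1$, and has the forcing \eqref{eq:gn}. By \eqref{eq:sharp}, it is $O(\varrho^2(1+n)e^{-n})$. Therefore $\|\bq_n\|\gtrsim\varrho\,ne^{-n}$ for large $n$. Finally, $\bq_0\in\bE_2$ has size $O(\varrho)$, so it extends to a pair in $C_c^\infty$ of size $O(\varrho)$. The parameters $T,b,\kappa$ are determined by the solution, and so this proves 3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:open}]
Again we allow $Q$ to vary. Let $b_*$ be the slope. Take $\epsilon_0$ from Theorem \ref{thm:main} for $u_0=u_{b_*,0,1,0}$ and $\Omega=B_{1/2}$. Choose $\tau$ so small that the norm in the definition of a regular point is less than $\epsilon_0/4$.

By Lemma \ref{lem:cauchy}, nearby solutions exist up to time $T_*-\tau$ in a slightly larger cone, and their data at that time depend continuously on $(Q,\mathbf u)$. Translate, rescale by $\tau$, and subtract a constant. On some ball $B_{1+\rho}$ these data then take the form \eqref{eq:data}. If $\rho$ is small and $(Q,\mathbf u)$ is near $(Q_0,\mathbf u_*)$, then $\|(f,g)\|_{\cH^s(B_{1+\rho})}<\epsilon_0/2$. Extend $(f,g)$ to $\R^d$ by the extension of least norm, which is linear, and apply Theorem \ref{thm:main}.

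At $(Q_0,\mathbf u_*)$ we have $T(0)=1$ and $\nabla T(0)=b_*$. Indeed, the original solution is $C^1$ in $\Gamma(1,0)$ and blows up at the vertex with slope $b_*$. By continuity, $|x|+T(x)<1+\rho$ for small $x$ and nearby $(Q,\mathbf u)$. So the cones $\Gamma(T(x),x)$ do not see the extension, and the claims follow. Smoothness of $T$ follows from Step 3 and the last assertion of Lemma \ref{lem:cauchy}. This also completes the proof of Theorem \ref{thm:general}.
\end{proof}

\section{Instability at and below the threshold}\label{sec:6}

We return to Eq.~\eqref{eq:nlw}. By the symmetries, we may take the initial time to be $-1$, with $x_0=0$, $u_0=u_{p_0}$ and $b_0=e_1/a_0$, where $a_0>1$. Choose
\[
a_0<m<a<\tfrac32a_0,\qquad b=e_1/a,
\]
so that $c=ae_1$. We use the coordinates $(r,z)$ of this $b$ in the region $r\ge1$, and write $w=\int e^{iz\cdot\xi}\,\widehat w(r,\xi)\,d\xi$. Unless stated otherwise, constants in this section depend only on $d$ and $a_0$.

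\subsection{A linear wave decaying towards the past}

For $\lambda,\rho>0$ define, with the principal branch,
\[
j_\lambda(\rho)=\int_0^\infty e^{\rho(i-\sigma)}\sigma^{\lambda-1}(\sigma-2i)^{-\lambda-1}\,d\sigma .
\]
We have $(i-\sigma)^2+1=\sigma(\sigma-2i)$ and
\[
\frac{d}{d\sigma}\big(\sigma^\lambda(\sigma-2i)^{-\lambda}\big)=-2i\lambda\,\sigma^{\lambda-1}(\sigma-2i)^{-\lambda-1}.
\]
One integration by parts therefore gives $j_\lambda''+j_\lambda+2i\lambda\rho^{-1}j_\lambda=0$. Since $|\sigma-2i|\ge\max\{2,|i-\sigma|\}$, we have $|j_\lambda|+|j_\lambda'|\lesssim\rho^{-\lambda}$ for $a_0\le\lambda\le\frac32a_0$. Also $j_\lambda\not\equiv0$, because the Laplace transform is injective.

Let $\lambda(\xi)=a\xi_1/|\xi|$. Take $0<\vartheta<\frac12$ so small that $\lambda(\xi)\ge m$ on $B_\vartheta(e_1)$. Take $\chi\in C_c^\infty(B_\vartheta(e_1))$ with $\chi\ge0$ and $\int\chi=1$. Then
\[
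W(r,z)=\operatorname{Re}\int e^{iz\cdot\xi}\,j_{\lambda(\xi)}(|\xi|r)\,\chi(\xi)\,d\xi
\]
solves $\cL W=0$. For $q=1,2$ define
\[
\|w\|_{Y^q}=\sup_{r\ge1}\,r^m\Big\|e^{|\xi|}\big(|\partial_r\widehat w|+|\xi||\widehat w|+r^{-1}|\widehat w|\big)\Big\|_{L^q_\xi}.
\]
Then $\|W\|_{Y^1}\lesssim1$, uniformly in $a,m,\vartheta$, and $\|W\|_{Y^2}<\infty$.

\subsection{Ancient solutions}

\begin{prop}\label{prop:ancient}
There is $\delta_0>0$, depending only on $d$ and $a_0$, such that for $0<\delta\le\delta_0$ Eq.~\eqref{eq:eta} has a smooth real solution $\eta=w/r$ in $\{r\ge1\}$ with
\begin{equation}\label{eq:anc1}
\|w-\delta W\|_{Y^1}\lesssim\delta^2,\qquad|\eta|+r|\partial\eta|\lesssim\delta r^{-m}.
\end{equation}
For every space-time multi-index $\beta$ there is a constant $C_\beta$, which may depend on $a,m,\chi$, such that
\begin{equation}\label{eq:anc2}
\|\partial^\beta\partial\eta(r,\cdot)\|_{L^2_z}\le C_\beta\,r^{-1-m}.
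\end{equation}
\end{prop}

\begin{proof}
Let $G(r,\rho,\xi)$ solve $G_{rr}+|\xi|^2G+2ia\xi_1r^{-1}G=0$, with $G=0$ and $G_r=1$ at $r=\rho$. The quantity $M=|G_r|^2+|\xi|^2|G|^2$ satisfies $|M_r|\le2aM/r$. So $M\le(\rho/r)^{2a}$ for $r\le\rho$. Integrating $G_r$ and using $a>a_0>1$, we obtain
\[
|G_r|+|\xi||G|+r^{-1}|G|\lesssim(\rho/r)^a,\qquad r\le\rho .
\]
Define a symmetric bilinear operator $\mathcal B$ by
\[
\widehat{\mathcal B(w,\tilde w)}(r,\xi)=-\int_r^\infty G(r,\rho,\xi)\widehat H(\rho,\xi)\,d\rho,\qquad H=r\,Q\big(\partial(w/r),\partial(\tilde w/r)\big).
\]
Then $\cL\mathcal B(w,\tilde w)=H$, and $\mathcal B$ preserves real-valued functions.

The components of $r\,\partial(w/r)$ are linear combinations of $w_r$, $\nabla_zw$ and $w/r$ with constant coefficients. The weight $e^{|\xi|}$ is submultiplicative, so Young's inequality gives
\[
\|e^{|\xi|}\widehat H(\rho)\|_{L^q}\lesssim\rho^{-1-2m}\|w\|_{Y^1}\|\tilde w\|_{Y^q}.
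\]
Since $2m-a>a_0/2$, it follows that
\[
\|\mathcal B(w,\tilde w)\|_{Y^q}\lesssim\|w\|_{Y^1}\|\tilde w\|_{Y^q},\qquad q=1,2 .
\]
For $\delta\le\delta_0$, the Picard iterates for $w=\delta W+\mathcal B(w,w)$ remain $O(\delta)$ in $Y^1$. They converge in both $Y^1$ and $Y^2$, because $\mathcal B(w,w)-\mathcal B(\tilde w,\tilde w)=\mathcal B(w+\tilde w,w-\tilde w)$. The limit solves \eqref{eq:w} and satisfies \eqref{eq:anc1}.

By the exponential weight, all $z$-derivatives of $\partial\eta$ are $O(r^{-1-m})$ in $L^2_z\cap L^\infty_z$. Solving \eqref{eq:eta} for $\eta_{rr}$ and arguing by induction on the number of $r$-derivatives gives the same bound for all derivatives of $\partial\eta$.
\end{proof}

\subsection{Proof of the instability}

\begin{proof}[Proof of Theorem \ref{thm:inst}]
Let $u=u_p+\eta$, with $\eta$ from Proposition \ref{prop:ancient}. It is smooth in the closed cone $K=\{|x|\le-1-t\}$, on which $r\ge1$.

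\emph{Step 1: the oscillation.} For small $\delta$ we have $r\,\partial_tu=\alpha\gamma+O(\delta)>0$. Moreover $\partial_{z_1}=\gamma(\partial_{x_1}+a^{-1}\partial_t)$, $\partial_{z_1}u=\partial_{z_1}w/r$ and $\alpha\gamma^2=a^2$. Hence \eqref{eq:anc1} gives
\begin{equation}\label{eq:slope}
\frac{\partial_{x_1}u}{\partial_tu}=-\frac1a+\frac{\delta}{a^2}\,\partial_{z_1}W+O(\delta^2)\qquad\text{in }K .
\end{equation}
As $a\to a_0$ and $\vartheta\to0$, the function $\partial_{z_1}W$ converges pointwise in $K$ to
\[
\psi=\operatorname{Re}\big(ie^{iz_1}j_{a_0}(r)\big),
\]
where $(r,z)$ are now the coordinates of $b_0$.

The function $\psi$ is real analytic in $\{r>0\}$ and is not identically zero. It tends to zero as $x_1\to+\infty$ with $t$ fixed. So $\partial_{x_1}\psi$ cannot vanish identically in the interior of $K$. Choose interior points $(t_*,x_*)$ and $(t_*,x_*')$ at which $\psi$ takes different values, and then fix $\delta$ small. By \eqref{eq:slope}, there is $\epsilon_*>0$ such that the values of $\partial_{x_1}u/\partial_tu$ at these two points differ by at least $\epsilon_*$ whenever $a-a_0$ and $\vartheta$ are small.

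\emph{Step 2: rescaling.} Fix such $a,m,\chi$; constants in this step may depend on them. For large $N$ let $\eta_N(t,x)=\eta(Nt,Nx)$. Then $u_p+\eta_N$ is a smooth solution in $N^{-1}K$, and it has the oscillation of Step 1 at time $t_*/N$.

Fix an integer $k\ge s_c(b_0)$. On the set $\{\Lambda\le-t\le2\Lambda,\ |x|\le-t\}$ we have $r\gtrsim\Lambda$. So \eqref{eq:anc2} and $dt\,dx=dr\,dz$ give, for large $\Lambda$,
\[
\int_\Lambda^{2\Lambda}\sum_{|\beta|\le k}\|\partial^\beta\partial\eta(-N,\cdot)\|^2_{L^2(B_N)}\,dN\lesssim\Lambda^{-1-2m}.
\]
Hence the integrand is $O(N^{-2-2m})$ along a sequence $N\to\infty$. For these $N$,
\[
\|\partial\eta_N(-1,\cdot)\|_{H^j(B)}\lesssim N^{j-\frac d2-m},\qquad 0\le j\le k,
\]
first for integer $j$ and then, by interpolation, for real $j$. Take $j=s_c(b_0)-1=\frac d2+a_0$. Together with $|\eta_N(-1,\cdot)|\lesssim N^{-m}$ on $B$, this yields
\[
\|\eta_N[1]\|_{\cH^{s_c(b_0)}}\lesssim N^{a_0-m}\to0 .
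\]

\emph{Step 3: conclusion.} Let $a\downarrow a_0$ and $\vartheta\to0$ along a sequence. For the $n$-th term choose $N=N_n>|t_*|$ so large that the last norm is at most $1/n$. The pairs $\bU_p-\bU_{p_0}+\eta_N[1]$ are smooth on $\overline B$ and tend to zero in $\cH^{s_c(b_0)}$. Stein's extension operator and a fixed cutoff turn them into the required $(f_n,g_n)$. In the present normalization, $T_n=-1/N_n$ and $t_n=t_*/N_n$.
\end{proof}

\section{Blow-up from small data}\label{sec:7}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $f,g$ be supported in $(-R,R)$. Note that $F(\xi_0)>0$ and $|\xi_0|<R$.

\emph{Step 1: the slow variable.} For small $\epsilon$ the solution exists for $0\le t\le R$. There $u/\epsilon$ converges in $C^\infty$ to the free wave with data $(f,g)$. By finite speed of propagation, $u=0$ where $t+x\le-R$. Put
\[
\xi=t+x,\qquad\sigma=\epsilon(t-x-R),\qquad u=\epsilon\,v^\epsilon(\xi,\sigma).
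\]
For $|\xi|\le R$ and $\sigma\ge0$ we obtain the Goursat problem
\begin{equation}\label{eq:goursat}
4v^\epsilon_{\xi\sigma}=(v^\epsilon_\xi-\epsilon v^\epsilon_\sigma)^2,\qquad v^\epsilon(-R,\sigma)=0,\qquad v^\epsilon(\xi,0)=\frac12\int_{-R}^\xi F+o(1),
\end{equation}
where the $o(1)$ is in $C^\infty$. In the coordinates $t'=\frac12(\xi+\sigma)$ and $x'=\frac12(\xi-\sigma)$, this is Eq.~\eqref{eq:Q} with a form $Q_\epsilon$. As $\epsilon\to0$, $Q_\epsilon$ tends to the form $Q_0(\partial v,\partial v)=v_\xi^2$.

\emph{Step 2: the limit problem.} For $\epsilon=0$ the solution of \eqref{eq:goursat} is
\[
v^0(\xi,\sigma)=\int_{-R}^\xi\frac{4F(y)}{8-\sigma F(y)}\,dy .
\]
Let $\sigma_0=8/F(\xi_0)$. By the assumption on $\xi_0$, $v^0$ is smooth near every point of $[-R,\xi_0]\times[0,\sigma_0]$ except the corner $(\xi_0,\sigma_0)$. Near the corner, the equation $\sigma F(X)=8$ defines a smooth function $X(\sigma)$, and the integrand has a simple pole at $X(\sigma)$. Thus, for $\xi<X(\sigma)$,
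\[
v^0=-A(\sigma)\log(X(\sigma)-\xi)+V(\xi,\sigma),
\]
where $A$ and $V$ are smooth across the corner and
\[
A_0:=A(\sigma_0)=\frac{F(\xi_0)^2}{2F'(\xi_0)},\qquad X'(\sigma_0)=-\frac{A_0}4 .
\]
The linear part of $X(\sigma)-\xi$ is $(\xi_0-\xi)+\frac{A_0}4(\sigma_0-\sigma)$. In the backward cone $\{\xi\le\xi_0,\ \sigma\le\sigma_0\}$ it is comparable to the distance from the corner. Its zero line has slope $b'=(A_0-4)/(A_0+4)$ in the coordinates $(t',x')$. The pair $(Q_0,b')$ is admissible, and $\alpha(Q_0,b')=4(1+b')/(1-b')=A_0$.

By Taylor expansion, the rescaled difference between $v^0$ and the corresponding planar solution is $O(\tau|\log\tau|)$ in every $C^k$. So the corner is an $s$-regular blow-up point for every $s>s_c(Q_0,b')$. Fix such an $s\ge4$.

\emph{Step 3: perturbation.} Take a segment of constant $t'$ shortly before the corner, slightly longer than the section of the backward cone. Let $D$ be the part of its causal past with $\xi\ge-R$ and $\sigma\ge0$. Then $D$ is compact, and we may arrange that $v^0$ is smooth on $D$.

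Write \eqref{eq:goursat} as a pair of ordinary differential equations, for $v^\epsilon_\xi$ in $\sigma$ and for $v^\epsilon_\sigma$ in $\xi$. Gronwall's inequality in $\xi+\sigma$, applied to $v^\epsilon-v^0$ and then to its derivatives, shows that $v^\epsilon$ exists on $D$ for small $\epsilon$ and converges to $v^0$ in $C^\infty(D)$.

Now apply Corollary \ref{cor:open}, in the form of Theorem \ref{thm:general}, with data on the segment. It shows that $v^\epsilon$ has an $s$-regular blow-up point $(\xi_\epsilon,\sigma_\epsilon)\to(\xi_0,\sigma_0)$, with slope $b'_\epsilon\to b'$ and amplitude $A_\epsilon\to A_0$.

\emph{Step 4: the original variables.} Let $(T_\epsilon,x_\epsilon)$ be the corresponding point. Then $T_\epsilon+x_\epsilon=\xi_\epsilon$ and $\epsilon T_\epsilon\to\sigma_0/2$. The cone $\Gamma(T_\epsilon,x_\epsilon)$ is covered by $\{t\le R\}$, $\{\xi\le-R\}$, $D$ and the small cone of Step 3. So $u$ exists in all of it.

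Near the vertex, $u$ is the sum of a remainder $\eta$ and an exact solution
\[
-\epsilon A_\epsilon\log\Big((\xi_\epsilon-\xi)+\frac{1+b_\epsilon'}{1-b_\epsilon'}(\sigma_\epsilon-\sigma)\Big)+\text{const}
\]
of Eq.~\eqref{eq:nlw}. The latter is a member of the family \eqref{eq:family}, with $b_\epsilon\to-1$ and $\alpha(b_\epsilon)=\epsilon A_\epsilon$.

Let $\ell$ denote the distance from the vertex. Since $s\ge4$, Sobolev embedding and the equation give $\partial^\beta\eta=o(\ell^{-|\beta|})$ in the cone, for all space-time derivatives with $|\beta|\le3$. For fixed $\epsilon$, this property is preserved by the affine change from $(t',x')$ to $(t,x)$. Since $s_c(b_\epsilon)\to\frac52<3$, the point $(T_\epsilon,x_\epsilon)$ is $3$-regular.
\end{proof}

\appendix

\section{Local theory in cones}\label{app}

Two $C^1$ solutions with the same data agree in every compact truncated backward cone. This follows from the local energy inequality and Gronwall's lemma, applied to their difference. We also use the standard local well-posedness of Eq.~\eqref{eq:Q} in $\cH^s(\R^d)$ for $s>\frac d2+1$. The time of existence depends only on bounds for $Q$ and the data, the solution depends continuously on both, and higher regularity persists.

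\begin{lem}\label{lem:local}
Let $p$ be near an admissible $p_0$.
\begin{enumerate}[1)]
\item For $s\ge1$ and $\bq\in\cH^s$, the linearized equation has a unique solution in $\cC\cap\{t\le-e^{-1}\}$ with $\eta[1]=\bq$ and $\eta[\cdot]\in C([e^{-1},1],\cH^s)$. It satisfies $\|\eta[\tau]\|_{\cH^s}\lesssim\|\bq\|_{\cH^s}$.
\item For $s>\frac d2+1$ and small $\bq$, the same holds for Eq.~\eqref{eq:eta}. The map $\Phi(p,\bq)=\eta[e^{-1}]$ extends to a bounded holomorphic map near $(p_0,0)$, with $\Phi(p,0)=0$ and $D_\bq\Phi(p,0)=\bS_p$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $\bq$ to $\R^d$ by a fixed bounded linear operator. Let $\zeta\in C_c^\infty(\{b_0\cdot x>t\})$ equal $1$ near the truncated cone. It suffices to solve
\[
\Box\eta=2Q(\zeta\,\partial u_p,\partial\eta)+Q(\partial\eta,\partial\eta)
\]
for $(\eta,\eta_t)\in C([-1,-e^{-1}],\cH^s(\R^d))$, and to restrict to the cone. The coefficient $\zeta\,\partial u_p$ is smooth and compactly supported, and it depends holomorphically on $p$.

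Without the last term, Duhamel's formula is a linear Volterra equation. It is solved by a Neumann series, and this gives 1). If $s>\frac d2+1$, then $H^{s-1}$ is an algebra. The full Duhamel equation is then holomorphic in $(p,\bq,\eta)$, and its linearization at $\eta=0$ is that Volterra equation. The holomorphic implicit function theorem gives 2).
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $s>\frac d2+1$ and $0<t_1<T<R$. Suppose that $\mathbf u_*\in\cH^s(B_R(x_0))$ produces an $H^s$ solution in $\Gamma(T,x_0)$ for $Q=Q_0$. There is $\rho>0$ such that, for $(Q,\mathbf u)$ near $(Q_0,\mathbf u_*)$, an $H^s$ solution exists in $\Gamma(T+\rho,x_0)\cap\{t\le t_1\}$. Its data at time $t_1$ depend continuously on $(Q,\mathbf u)$, and they are smooth if $\mathbf u$ is.
\end{lem}

\begin{proof}
Let $M>0$ bound the $\cH^s(B_{T-t}(x_0))$ norms of the data of the given solution for $t\le t_1$. Suppose that the claim holds up to some time $t<t_1$; it does for $t=0$. By strong continuity of dilations, the norm of a fixed pair on a ball is continuous in the radius. So we may decrease $\rho$, and then the neighbourhood of $(Q_0,\mathbf u_*)$, until the data at time $t$ have norm at most $2M$ on $B_{T+\rho-t}(x_0)$.

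Extend these data with least norm, solve on $\R^d$ for a time depending only on $M$ and $Q_0$, and restrict to the cone. By uniqueness, the result for $(Q_0,\mathbf u_*)$ agrees with the given solution in $\Gamma(T,x_0)$. Finitely many such steps reach $t_1$. The last assertion follows from persistence of regularity and finite speed of propagation.
\end{proof}

\end{document}
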